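# Finite racks classify links

Claude

*Autonomous unpublished manuscript*

**Abstract** Fenn, Rourke and Sanderson classified framed links in $S^3$ by the fundamental rack and its canonical class. We show that the images of this class in the second homology of finite racks already classify links, and that the numbers of labellings in finite racks determine the fundamental rack. The quandle versions prove conjectures of Clark–Dunning–Saito and of Darné. We also show that finite quotients determine a compact oriented 3–manifold relative to its boundary, of any genus, up to closed summands. The proofs use Xu's recent rigidity theorem for hyperbolic 3–manifolds.

**AMS Classification** 57K10; 57K12, 57K30, 20E18

## 1 Introduction

Links are non-empty and lie in $S^3$ unless we say otherwise. We treat two cases side by side. In the *framed case* a link has a trivialised normal bundle, and hence an orientation, and is labelled in racks. In the *oriented case* it has only an orientation and is labelled in quandles. We write $\Gamma(L)$ for the fundamental rack or quandle as appropriate.

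The Classification Theorem of Fenn, Rourke and Sanderson [17] says that a framed link is determined by $\Gamma(L)$ and the canonical class $c(L)\in\pi_2(B\Gamma(L))$. Its hypothesis is an isomorphism between racks which are usually infinite. What one calculates in practice is the image of $c(L)$ under a labelling $g\colon\Gamma(L)\to X$ in a finite rack. Evaluating a 2–cocycle $\theta$ of $BX$, with values in an abelian group $A$, on all these images gives the *state sum* of Carter et al [5]:
$$\Phi_\theta(L)=\sum_g\,[\langle\theta,g_*c(L)\rangle]\in\mathbb Z[A].$$
For a quandle cocycle, ie one with $\theta(x,x)=0$, this is independent of the framing. Our main result is that these sums lose no information.

**Finite Classification Theorem** *Let $L,M$ be framed links. If $\Phi_\theta(L)=\Phi_\theta(M)$ for every 2–cocycle $\theta$ of a finite rack with values in a finite cyclic group, then $L$ and $M$ are isotopic. The same holds for oriented links, finite quandles and quandle cocycles.*

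This contains the theorem of [17], because an isomorphism of fundamental racks which preserves the canonical class, or merely its Hurewicz image, preserves all state sums.

We can also say exactly what remains if the cocycle is forgotten. The *blocks* of a link are its maximal non-split sublinks. The *inverse mirror* is the mirror image with all orientations reversed.

**Counting Theorem** *For framed links $L,M$ the following are equivalent.*

(a) *$L$ and $M$ have the same number of labellings in each finite rack.*

(b) *$\Gamma(L)\cong\Gamma(M)$.*

(c) *$M$ is isotopic to a link obtained from $L$ by replacing some blocks by their inverse mirrors.*

*The same holds for oriented links and finite quandles.*

There is a corresponding result for general 3–manifolds. Let $N,N'$ be compact connected oriented 3–manifolds whose boundaries are non-empty and contain no spheres. Let $\varphi\colon\partial N\to\partial N'$ be an orientation preserving homeomorphism. Say that $N,N'$ have *the same finite quotients over $\varphi$* if the following holds, and also holds with $N,N'$ interchanged: for each epimorphism $\rho$ of $\pi_1(N)$ to a finite group, there is an epimorphism $\rho'$ of $\pi_1(N')$ to that group such that $\rho$ and $\rho'\varphi_*$ are conjugate on each boundary component.

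Write $N=N_0\# C$, where $C$ is the sum of the closed irreducible summands in a prime decomposition. Likewise write $N'=N_0'\# C'$.

**Boundary Theorem** *$N$ and $N'$ have the same finite quotients over $\varphi$ if and only if $\varphi$ extends to a homeomorphism $N_0\to N_0'$ and the groups $\pi_1(C)$, $\pi_1(C')$ have isomorphic profinite completions.*

The closest earlier results concern knots. Eisermann [10] classified oriented knots by the quandle and a class in its second homology. Recently Biswas and Singh [2] showed that an oriented knot is determined by the profinite completion of its group with meridian and longitude marked, so that the colouring polynomials of [11] are complete. They also showed that the meridian and the closed longitude subgroup determine a knot up to inverse mirror. Together with the algebra in section 2 below, their results give the oriented case of our first two theorems for knots.

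For links, Darné [8] proved that counting quandle labellings is equivalent to knowing the profinite peripheral system. He stated the oriented case of the Counting Theorem as a conjecture [8; Conjecture 1], extending one made for knots in [7]. Completeness of the 2–cocycle state sums was conjectured for knots in [6; 1.1].

Like [2], we depend on Xu's theorem [28] that profinite isomorphisms of cusped hyperbolic 3–manifold groups are geometric; see also Hou [14]. Both of these are recent preprints. The main new steps here are the control of longitudes for an arbitrary link (proposition 4.1) and the passage to boundaries of higher genus (section 5).

The paper is arranged as follows. Section 2 converts labellings and state sums into isomorphisms of profinite groups. Section 3 produces homeomorphisms from such isomorphisms when the boundary consists of tori. The first two theorems are proved in section 4 and the third in section 5. Section 6 contains some remarks.

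## 2 Racks and finite quotients

### Marked groups

Let $G$ be a finitely generated group. Let $G_k$ be its quotient by the intersection of the normal subgroups of index at most $k$. Then $G_k$ is finite, $(G_k)_j=G_j$ for $j\le k$, and the profinite completion is $\widehat G=\varprojlim G_k$.

Any homomorphism $G'\to G_k$ factors through $G'_k$. So if there are epimorphisms $G'\to G_k$ and $G\to G'_k$, each induces an isomorphism between $G_k$ and $G'_k$.

A *marking* of $G$ is a finite list of pairs $(\iota_j,H_j)$, where $\iota_j$ is a homomorphism from a fixed group to $G$ and $H_j$ is a subgroup, possibly trivial. It induces markings of $G_k$ and, by taking closures, of $\widehat G$. An isomorphism *preserves markings* if it takes each pair to a conjugate of the corresponding pair. The following is the usual compactness argument, cf [9].

**Lemma 2.1** *If for infinitely many $k$ there is an isomorphism $G_k\to G'_k$ preserving markings, then there is such an isomorphism $\widehat G\to\widehat{G'}$.*

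**Proof** These isomorphisms form an inverse system of non-empty finite sets. Choose a point of the limit. For each $j$, the elements of $G'_k$ which perform the required conjugation again form such a system. A point of its limit performs the conjugation in $\widehat{G'}$. $\square$

### Labellings and weights

Let $L$ have group $G$ and $n$ components. Choose a commuting meridian and longitude $m_i,l_i$ for each component.

- In the framed case $l_i$ is the framing curve and we put $H_i=\langle l_i\rangle$.
- In the oriented case $l_i$ has linking number zero with its own component and we put $H_i=\langle m_i,l_i\rangle$.

Then $\Gamma(L)=\coprod H_i\backslash G$, with $a^b=a\cdot\partial b$ and $\partial(H_i\gamma)=\gamma^{-1}m_i\gamma$, see [12]. We use primes for the corresponding data of $M$.

We always use diagrams whose blackboard longitudes are the $l_i$. The *weight* $\langle\theta,g_*c(L)\rangle$ of a labelling is the signed sum of $\theta(x,y)$ over the crossings, where $y$ labels the overarc and $x,x^y$ label the underarcs. The cocycle condition is
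$$\theta(x,y)+\theta(x^y,z)=\theta(x,z)+\theta(x^z,y^z).$$

The oriented case of part (a) below is due to Darné [8]. The cocycle used for (b) is of the kind used by Eisermann [11] to relate state sums to longitudes.

**Proposition 2.2** (a) *Suppose that $L,M$ satisfy condition* (a) *of the Counting Theorem. Then they have the same number of components and, after renumbering, there is an isomorphism $\widehat G\to\widehat{G'}$ taking each $(m_i,\overline{H_i})$ to a conjugate of $(m'_i,\overline{H'_i})$.*

(b) *Under the hypothesis of the Finite Classification Theorem, the isomorphism can be chosen to take each $(m_i,l_i)$ to a conjugate of $(m'_i,l'_i)$.*

**Proof** An element of $\mathbb Z[A]$, with $A$ finite abelian, is determined by its values under the characters of $A$. So in (b) the state sums agree for all finite abelian coefficient groups. Each labelling maps onto a unique subrack. By induction on $|X|$, the numbers in (a) and the sums in (b) therefore still agree when only surjective labellings are used.

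Fix $k$ and put $F=G_k$. Let $\mu_i$ and $A_i$ be the images of $m_i$ and $H_i$ in $F$. Define
$$X=\coprod_i A_i\backslash F,\qquad \partial(A_i\gamma)=\gamma^{-1}\mu_i\gamma,\qquad x^y=x\cdot\partial y.$$
This is a finite rack, and a quandle in the oriented case. The set $\partial X$ generates $F$, so $X$ has $n$ orbits. Choose a representative $s(x)\in F$ of each coset $x$, with $s(A_i)=1$.

(a) The natural labelling of $L$ in $X$ is surjective, so $M$ also has a surjective labelling $g$. Hence $M$ has at least $n$ components, and by symmetry exactly $n$. Number them so that the $i$th is labelled in the $i$th orbit.

By the Wirtinger presentation, $\partial g$ defines an epimorphism $\sigma\colon G'\to F$, and $g(a\cdot\gamma)=g(a)\cdot\sigma(\gamma)$. Base $m'_i,l'_i$ at an arc of the $i$th component, and let $x_i$ be its label. Then
$$s(x_i)\sigma(m'_i)s(x_i)^{-1}=\mu_i,\qquad s(x_i)\sigma(H'_i)s(x_i)^{-1}\subset A_i.$$

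The same argument applies with $L$ and $M$ interchanged. Hence $\sigma$ induces an isomorphism $G'_k\to G_k$. Moreover the sum of the orders of the images of the $H'_i$ in $G'_k$ is both at most and at least $\sum|A_i|$, so the inclusions are equalities. Some numbering of $M$ occurs for infinitely many $k$, and lemma 2.1 applies.

(b) Put $A=\prod A_i$. For $x$ in the $i$th orbit define
$$\theta(x,y)=s(x)\,\partial y\,s(x^y)^{-1}\in A_i\subset A.$$
Both sides of the cocycle condition equal $s(x)\,\partial y\,\partial z\,s(x^{yz})^{-1}$.

For a surjective labelling $g$ as above, multiply the terms $\theta^{\pm1}$ at the undercrossings met in going once round the $i$th component. The product telescopes, and shows that the $i$th coordinate of the weight is $s(x_i)\sigma(l'_i)s(x_i)^{-1}$. For the natural labelling of $L$ this coordinate is the image of $l_i$. By hypothesis we can choose $g$ to have the same weight as the natural labelling. Now finish as in (a).

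In the oriented case we must use a quandle cocycle. Put $\theta_0(x,y)=\mu_i$ if $x,y$ both lie in the $i$th orbit, and $\theta_0(x,y)=0$ if they lie in different orbits. This is a cocycle, and $\theta-\theta_0$ vanishes on the diagonal. Each component of our diagrams has writhe zero, so $\theta_0$ contributes nothing to the weight of a surjective labelling. Thus $\theta-\theta_0$ can be used in place of $\theta$. $\square$

## 3 Manifolds bounded by tori

### Matchings

From now on 3–manifolds are compact, connected and oriented unless stated otherwise. Write $\hat\pi(N)$ for the profinite completion of $\pi_1(N)$. Write $\alpha\sim\beta$ if two homomorphisms differ by conjugation in the target. A boundary component $S$ gives a homomorphism $\iota_S\colon\hat\pi(S)\to\hat\pi(N)$, defined up to conjugacy.

A *matching* $f$ from $N$ to $N'$ consists of an isomorphism $f\colon\hat\pi(N)\to\hat\pi(N')$, a bijection $S\mapsto S'$ of boundary components, and isomorphisms $f_S\colon\hat\pi(S)\to\hat\pi(S')$ such that
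$$f\iota_S\sim\iota_{S'}f_S.$$
It *lies over* a homeomorphism $\varphi$ of the boundaries if $\varphi$ induces the bijection and the $f_S$. By lemma 2.1 and the remarks before it, a matching over $\varphi$ exists exactly when $N,N'$ have the same finite quotients over $\varphi$.

For a torus $T$ we have $\hat\pi(T)=H_1(T)\otimes\widehat{\mathbb Z}$, which we write additively. Call $f_T$ *integral* if it takes $H_1(T)$ into $H_1(T')$. Its determinant is then $\pm1$. A homeomorphism $N\to N'$ *realises* a matching if it takes each boundary torus $T$ to $T'$ and induces $f_T$. It need not induce $f$.

**Theorem 3.1** *Let $N,N'$ be irreducible, with non-empty boundaries consisting of incompressible tori. A matching which is integral on every boundary torus is realised by a homeomorphism.*

The proof takes up the rest of this section. As in [2] for knot exteriors, we realise the matching on each JSJ piece and glue. The treatment of the units attached to Seifert pieces follows Wilkes [21] and Xu [27]. Lemma 3.5 is close to Xu's results on graph manifolds in [27]; we give a direct proof by Dehn filling.

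We use two arithmetic facts.

**(A1)** If $a=ua'$, where $a,a'\in\mathbb Z$, $a\ne0$ and $u\in\widehat{\mathbb Z}^\times$, then $u=\pm1$.

**(A2)** If a non-zero integer multiple of $x\in\widehat{\mathbb Z}$ lies in $\mathbb Z$, then $x\in\mathbb Z$.

These hold because $\widehat{\mathbb Z}$ is torsion free and $\mathbb Z\cap n\widehat{\mathbb Z}=n\mathbb Z$.

### Results quoted

**(Q1)** The group $\pi_1(N)$ is residually finite, and $H^*(\hat\pi(N);\mathbb Z/n)\to H^*(\pi_1(N);\mathbb Z/n)$ is an isomorphism, see [1]. If $\partial N$ consists of incompressible tori then each $\iota_T$ is injective [27; 6.1].

**(Q2)** For $N$ as in theorem 3.1, the completed groups of the JSJ pieces and tori embed in $\hat\pi(N)$. Their conjugates are the vertex and edge stabilisers of an action on a profinite tree, whose quotient is the JSJ graph [24]. A subgroup which fixes two distinct vertices fixes an edge at each of them [16; 2.1.6 and 4.1.5].

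**(Q3)** For $N,N'$ as in theorem 3.1, an isomorphism $f\colon\hat\pi(N)\to\hat\pi(N')$ induces an isomorphism $V\mapsto V'$, $T\mapsto T'$ of JSJ graphs which preserves the type, Seifert or hyperbolic, of each piece. It also induces isomorphisms $f_V\colon\hat\pi(V)\to\hat\pi(V')$ and $f_T\colon\hat\pi(T)\to\hat\pi(T')$. Here $f_V$ is conjugate to the restriction of $f$, and on each side of a JSJ torus $T$ we have $f_V\iota_T\sim\iota_{T'}f_T$ in $\hat\pi(V')$. See [26, 22], and [27] for this formulation.

**(Q4)** Let $V,V'$ be cusped hyperbolic manifolds of finite volume. Every isomorphism $\hat\pi(V)\to\hat\pi(V')$ is conjugate to the completion of an isomorphism $\pi_1(V)\to\pi_1(V')$. This is Xu's theorem [28; 16.3].

**(Q5)** For such a $V$, if $\hat\pi(T_1)\cap x\hat\pi(T_2)x^{-1}$ is non-trivial, where $T_1,T_2$ are boundary tori and $x\in\hat\pi(V)$, then $T_1=T_2$ and $x\in\hat\pi(T_1)$ [25; section 4].

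**(Q6)** Consider Seifert manifolds whose base orbifolds have negative Euler characteristic. An isomorphism between the completed groups of two of these preserves the closure of the fibre subgroup [20; 5.5], [27; 8.2]. If both are closed and one has non-zero Euler number, then their fundamental groups are isomorphic, by the main theorem of [20]. There is then a fibre preserving homeomorphism between them [1; 2.1.2], [18; 3.8].

### The pieces

**Lemma 3.2** *For a matching between aspherical manifolds bounded by tori, $\det f_T$ is independent of $T$ when computed using the boundary orientations.*

**Proof** The image of $H^2(N;\mathbb Z/n)$ in $\bigoplus_T H^2(T;\mathbb Z/n)=\bigoplus_T\mathbb Z/n$ consists of the vectors with sum zero, and likewise for $N'$. By (Q1) the diagonal map with entries $\det f_T$ preserves this subgroup. So its entries are congruent modulo every $n$. $\square$

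Now let $f$ be a matching, not necessarily integral, between manifolds as in theorem 3.1. Among these manifolds only $T^2\times I$ has abelian fundamental group, so either both are $T^2\times I$ or neither is. In the next three lemmas we assume that neither is. Then no JSJ piece is $T^2\times I$.

**Lemma 3.3** *Each $f_V$ is a matching from $V$ to $V'$, with the maps $f_T$ of* (Q3) *on JSJ tori and the given maps $f_T$ on tori of $\partial N$.*

**Proof** Let $T$ be a torus of $\partial N$ lying in $V$, and let $U$ be the piece of $N'$ containing $T'$. The group $\hat\pi(T')$ fixes the vertex $u$ of the profinite tree corresponding to $\hat\pi(U)$. We claim that it fixes no other.

Otherwise, by (Q2), it is conjugate in $\hat\pi(U)$ into $\hat\pi(R)$ for another boundary torus $R$ of $U$. If $U$ is hyperbolic this contradicts (Q5). If $U$ is Seifert, kill $\pi_1(R)$. The quotient is the group of the base orbifold with one boundary circle capped off. This is a free product of cyclic groups, so it is residually finite. The circle under $T'$ is non-trivial in it unless the capped orbifold is a disc without cone points, which would make $U=T^2\times I$. Thus some finite quotient kills $\pi_1(R)$ but not $\pi_1(T')$, and the claim follows.

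Now $f_V\iota_T=x(\iota_{T'}f_T)x^{-1}$ for some $x\in\hat\pi(N')$. Hence $\hat\pi(T')$ fixes $x^{-1}v'$, where $v'$ is the vertex corresponding to $\hat\pi(V')$. By the claim $x^{-1}v'=u$. Therefore $U=V'$ and $x\in\hat\pi(V')$, as required. $\square$

**Lemma 3.4** *If $V$ is hyperbolic then $f_V$ is realised by a homeomorphism. In particular it is integral on every torus of $\partial V$.*

**Proof** By (Q4) and Mostow–Prasad rigidity, $f_V\sim g_*$ for a homeomorphism $g\colon V\to V'$. For each boundary torus we get $\iota_{g(T)}(g|T)_*\sim\iota_{T'}f_T$. By (Q5), $g(T)=T'$ and the conjugating element lies in the abelian group $\hat\pi(T')$. So $(g|T)_*=f_T$. $\square$

A Seifert piece either has base of negative Euler characteristic or is the twisted $I$–bundle over the Klein bottle. Only the latter has virtually abelian group, so $V$ and $V'$ are of the same kind. The $I$–bundle has group $\langle a,b\mid aba^{-1}=b^{-1}\rangle$. We give it the fibration with fibre $a^2$, which generates the centre of the completion topologically.

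In either case $f_V$ preserves the closed fibre subgroup, on which conjugation acts by $\pm1$. So there is a unit $\lambda_V\in\widehat{\mathbb Z}^\times$ such that
$$f_T(h_T)=\pm\lambda_Vh_{T'}\quad\text{for every torus } T\subset\partial V,\tag{1}$$
where $h_T\in H_1(T)$ is the class of the fibre.

**Lemma 3.5** *If $V$ is Seifert and $f_V$ is integral on every torus of $\partial V$, then it is realised by a homeomorphism.*

**Proof** Suppose first that $V$ is the twisted $I$–bundle. Then $f_T$ respects the involutions of the boundary groups given by conjugation, so it has the form $a^2\mapsto a^{\pm2}$, $b\mapsto b^{\pm1}$. All four maps come from homeomorphisms of the Klein bottle, and these extend over the bundle.

In the other case choose a primitive class $r_T\in H_1(T)$ on each boundary torus, and put $r_{T'}=f_T(r_T)$. By (1) and integrality, $f_T(h_T)=\pm h_{T'}$. So the number $p_T=|r_T\cdot h_T|$ also equals $|r_{T'}\cdot h_{T'}|$.

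Take the $p_T$ distinct, at least 3, and greater than all multiplicities of fibres of $V$ and $V'$. Take them so large that Dehn filling along these classes gives closed Seifert manifolds whose bases still have negative Euler characteristic. By adding $h_T$ to one $r_T$ if necessary, arrange that the filling of $V$ has non-zero Euler number.

The map $f_V$ induces an isomorphism between the completed groups of the two fillings. By (Q6) there is a fibre preserving homeomorphism between them. It pairs the cores of the added solid tori according to their multiplicities $p_T$. So it gives a fibre preserving homeomorphism $g\colon V\to V'$ with $g(T)=T'$, such that $g_*^{-1}f_T$ takes $h_T$ to $\varepsilon_Th_T$ and $r_T$ to $\eta_Tr_T$ for some signs $\varepsilon_T,\eta_T$.

Modulo $p_T$ the class $r_T$ is a unit multiple of $h_T$, so $\varepsilon_T\equiv\eta_T \pmod{p_T}$. Since $p_T\ge3$ the signs agree, and $g_*=\varepsilon_Tf_T$ on $T$. It remains to correct these signs.

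Suppose that the base is orientable. Then the fibres can be oriented coherently and represent a single central element. Comparing its images under $f_V$ and $g_*$ shows that $\varepsilon_T$ is independent of $T$. Now $V$ has a homeomorphism inducing $-1$ on every boundary torus. To see this, remove neighbourhoods of the exceptional fibres, leaving a product $B\times S^1$. Take the product of a reflection of $S^1$ with an orientation reversing homeomorphism of $B$ which preserves each boundary circle. This preserves all boundary slopes, so it extends over $V$. Compose $g$ with it if necessary.

Suppose that the base is non-orientable. Fill one torus $T$ with a trivially fibred solid torus, and push this solid torus round an orientation reversing loop in the base. The result is a homeomorphism of $V$ which induces $-1$ on $T$ and is the identity on the other boundary tori. So each sign can be corrected separately. $\square$

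### Proof of theorem 3.1

If both manifolds are $T^2\times I$, then both maps $f_T$ equal $f$, and a product homeomorphism realises the matching. So assume that neither is.

We first show that $f_T$ is integral for every JSJ torus. By lemmas 3.2 and 3.3 and connectedness, $\det f_T=\pm1$ for all of them. Since $\partial N$ is non-empty, it suffices to prove the following: if $f_V$ is integral on one torus of $\partial V$, then it is integral on each JSJ torus $T\subset\partial V$.

Let $U$ be the piece on the other side of $T$, possibly $V$ again. By lemma 3.4 we may assume that $U$ and $V$ are both Seifert. Applying (1) on the integral torus gives $\lambda_V=\pm1$. Let $h,k\in H_1(T)$ be the fibres from the two sides, and let $h',k'$ be those in $T'$. By minimality of the JSJ decomposition, $h\cdot k\ne0$. By (1),
$$h\cdot k=\pm\lambda_U\,(h'\cdot k').$$
So $\lambda_U=\pm1$ by (A1). Thus $f_T$ takes a subgroup of finite index in $H_1(T)$ into $H_1(T')$, and it is integral by (A2).

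By lemmas 3.4 and 3.5, each $f_V$ is now realised by a homeomorphism. On a JSJ torus the homeomorphisms from the two sides both induce $f_T$, so they are isotopic. After adjustment in collars they fit together to give the required homeomorphism. $\square$

## 4 Links in the 3–sphere

### The longitudes

Counting labellings determines the meridians exactly, but determines the longitudes only up to units of $\widehat{\mathbb Z}$. We use the homology of $S^3$ to remove this ambiguity. For knots the next result is contained in [2], where it is deduced from the form of the outermost piece and the prime decomposition of the knot.

**Proposition 4.1** *Let $L,M$ be non-split links, neither of them the unknot. Let $f$ be a matching of their exteriors with $f_{T_i}(m_i)=m'_i$ on each boundary torus $T_i$. Then every $f_{T_i}$ is integral.*

**Proof** In this proof $l_i,l'_i$ are the longitudes of linking number zero. Let $\delta\in\widehat{\mathbb Z}^\times$ be the common determinant of the $f_{T_i}$, given by lemma 3.2. Since $f$ preserves meridians, it preserves the homomorphism to $\widehat{\mathbb Z}$ given by linking with the $i$th component. Hence $f_{T_i}(l_i)=\delta l'_i$, and we must prove that $\delta=\pm1$.

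If the exteriors are $T^2\times I$, then both links are Hopf links. In this case $l_1=\pm m_2$ and $l_1'=\pm m_2'$, and the result follows. Otherwise lemma 3.3 applies.

The JSJ tori and the boundary tori cut $S^3$ into pieces and *tubes*, the neighbourhoods of the components of $L$. The dual graph is a tree. By a *side* we mean the closure $E$ of a component of $S^3-T$, where $T$ is one of these tori. Write $E^c$ for the other side of $T$, and $E'$ for the side which corresponds to $E$ for the link $M$.

By Mayer–Vietoris and Alexander duality, $H_1(T)\cong H_1(E)\oplus H_1(E^c)$ and both summands are infinite cyclic. Let $k_E$ generate the kernel of $H_1(T)\to H_1(E)$. Then $k_E,k_{E^c}$ is a basis of $H_1(T)$. We claim that
$$f_T(k_E)=\kappa(E)\,k_{E'}$$
for a unit $\kappa(E)$, which is defined up to sign.

If $E$ is a tube then $k_E$ is a meridian, and $\kappa(E)=\pm1$. Otherwise $H_1(E)$ is obtained from the direct sum of the $H_1(V)$, for the pieces $V\subset E$, by making identifications along the JSJ tori inside $E$ and killing the meridians of the tubes in $E$. So the $f_V$ induce an isomorphism $H_1(E)\otimes\widehat{\mathbb Z}\to H_1(E')\otimes\widehat{\mathbb Z}$ compatible with $f_T$. This proves the claim. Applying lemma 3.2 to each piece gives
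$$\kappa(E)\,\kappa(E^c)=\pm\delta.\tag{2}$$

Choose a side $E$ which is maximal under inclusion among those with $\kappa(E)=\pm1$, and put $T=\partial E$. By (2) it suffices to show that $\kappa(E^c)=\pm1$. This holds if $E^c$ is a tube. Otherwise let $V$ be the piece in $E^c$ adjacent to $T$. If $V$ is hyperbolic we are done by lemma 3.4, so assume that it is Seifert.

Let $E_0=E,E_1,\dots,E_r$ be the closures of the components of $S^3-V$. Put $k_j=k_{E_j}$ and $k=k_{E^c}$. By Mayer–Vietoris, $k_0,\dots,k_r$ is a basis of $H_1(V)$. In $H_1(E^c)$ the class $k_0$ is a generator, while $k,k_1,\dots,k_r$ vanish. Hence
$$k=\sum_{j\ge1}c_jk_j\quad\text{in }H_1(V)$$
for some integers $c_j$. There are similar integers $c'_j$ for $V'$. Applying $f_V$ gives
$$c_j\,\kappa(E_j)=\pm c'_j\,\kappa(E^c).$$

Suppose that some $c_j\ne0$. Then $\kappa(E_j)=\pm\kappa(E^c)$ by (A1), and so $\kappa(E_j^c)=\pm1$ by (2). But $E_j^c$ contains $E\cup V$, contradicting maximality. Therefore $k=0$ in $H_1(V)$.

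Write the fibre of $V$ on $T$ as $h=ak_0+bk$. We show that neither coefficient vanishes. The base of $V$ is planar, because $S^3$ contains no Klein bottle and no non-separating torus. So $H_1(V)$ is generated by $h$, section curves $d_0,\dots,d_r$ on the tori $\partial E_j$, and curves $e_1,\dots,e_s$ round the exceptional fibres. The relations are
$$p_ie_i+q_ih=0\quad(p_i\ge2),\qquad \sum d_j+\sum e_i=0.$$

In particular $h\ne0$ in $H_1(V)$, so $a\ne0$. If $b=0$, then $k$ equals $\pm d_0$ plus a multiple of $h$, so $d_0=0$ in $H_1(V)/\langle h\rangle$. The relations allow this only when $r=s=0$. Then $V$ would be a solid torus, which it is not. So $b\ne0$.

Finally let $a',b'$ be the corresponding coefficients for $V'$. By (1),
$$a\,\kappa(E)=\pm\lambda_Va',\qquad b\,\kappa(E^c)=\pm\lambda_Vb'.$$
Two applications of (A1) give $\kappa(E^c)=\pm\lambda_V=\pm\kappa(E)=\pm1$. $\square$

### Proof of the Counting Theorem

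A link and its inverse mirror have isomorphic fundamental racks, and the rack of a link is the free product of the racks of its blocks [12]. The same is true of quandles. So (c) implies (b), and clearly (b) implies (a).

Assume (a), and take the isomorphism of proposition 2.2(a). Given a set $I$ of components, kill the meridians of all the others. This gives an isomorphism with the same properties for the sublinks $L_I$ and $M_I$.

The first $L^2$–Betti number of a link group is one less than the number of blocks, by [15; 0.1] and geometrisation. For finitely presented residually finite groups this number depends only on the profinite completion [3; 3.3]. So $L_I$ is split if and only if $M_I$ is split, and the blocks of $L$ and $M$ correspond. A link is determined by its blocks, so we may assume that $L$ and $M$ are non-split.

If one link is the unknot then both groups are abelian, and so the other link is also the unknot. In the framed case the framings $r,r'$ satisfy $r\widehat{\mathbb Z}=r'\widehat{\mathbb Z}$. Hence $r'=\pm r$, and (c) holds.

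Otherwise the exteriors are irreducible with incompressible boundary. Each peripheral group is generated by $m_i$ and $H_i$, so by (Q1) we have a matching which preserves meridians. By proposition 4.1 it is integral, with common determinant $\delta=\pm1$.

We have $f_{T_i}(l_i)=\delta l'_i$. In the oriented case this was shown above. In the framed case it holds because $f_{T_i}$ takes $\overline{H_i}$ to $\overline{H'_i}$.

Theorem 3.1 now gives a homeomorphism of exteriors with $m_i\mapsto m'_i$ and $l_i\mapsto\delta l'_i$, and this extends over the tubes to $S^3$. If $\delta=1$ it preserves the orientations of $S^3$ and of all components, and any framings. So $L$ is isotopic to $M$. If $\delta=-1$ it reverses all these orientations, so the inverse mirror of $L$ is isotopic to $M$. $\square$

### Proof of the Finite Classification Theorem

Repeat the last argument with the isomorphism of proposition 2.2(b). Longitudes are now preserved exactly. Hence $r=r'$ for a framed unknotted block, and $\delta=1$ for every block other than an unknot. So corresponding blocks are isotopic. $\square$

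## 5 Boundaries of any genus

We prove the Boundary Theorem first for incompressible tori. We then reduce to that case by doubling and drilling out a link. Two further results are needed.

**(Q7)** Let $Y,Y'$ have incompressible boundary without spheres. Write $Y=Y_1\#\cdots\#Y_m\#r(S^1\times S^2)$, with the $Y_i$ irreducible and different from $S^3$, and write $Y'$ similarly. If $f\colon\hat\pi(Y)\to\hat\pi(Y')$ is an isomorphism, then $m=m'$ and $r=r'$. After renumbering, $f(\hat\pi(Y_i))$ is conjugate to $\hat\pi(Y'_i)$ for each $i$. See [23; 6.22], which extends [26].

**(Q8)** Let $P,Q$ be oriented 3–manifolds with the same oriented boundary $\Sigma$, which need not be connected. Write $PQ=P\cup_\Sigma(-Q)$. If $PP$, $PQ$, $QP$ and $QQ$ are all homeomorphic preserving orientation, then there is a homeomorphism $P\to Q$ which is the identity on $\Sigma$. This is the positivity theorem of Calegari, Freedman and Walker [4], applied to the formal difference $P-Q$.

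### Connected sums

**Lemma 5.1** *Suppose that $\partial Y$ and $\partial Y'$ consist of incompressible tori, and that there is a matching over an orientation preserving homeomorphism $\psi\colon\partial Y\to\partial Y'$. Let $Y_0,Y'_0$ be obtained by omitting the closed irreducible summands. Then $\psi$ extends to a homeomorphism $Y_0\to Y'_0$. The omitted summands can be paired off so that partners have isomorphic completed groups.*

**Proof** Use the notation of (Q7). Let $q_i\colon\hat\pi(Y')\to\hat\pi(Y'_i)$ be the retraction which kills the other free factors. Then $f_i=q_if|\hat\pi(Y_i)$ is an isomorphism onto $\hat\pi(Y'_i)$.

For $T\subset\partial Y_i$ we have $f_i\iota_T\sim q_i\iota_{T'}f_T$. The left side is non-trivial, so $T'\subset\partial Y'_i$. Thus $f_i$ is a matching over a restriction of $\psi$, and $Y_i$ is closed exactly when $Y'_i$ is.

If they are not closed, theorem 3.1 extends this restriction to a homeomorphism $Y_i\to Y'_i$, after an isotopy in a collar. The extension preserves orientation because $\psi$ does. Now form the connected sum of these homeomorphisms and the identity of $r(S^1\times S^2)$. $\square$

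### Gluing and drilling

Let $f$ be a matching from $N$ to $N'$ over $\varphi$, where these are as in the Boundary Theorem. Use $\varphi$ to identify both boundaries with one surface $\Sigma$, with components $\Sigma_1,\dots,\Sigma_n$.

**Lemma 5.2** *Let $W$ be a connected 3–manifold with boundary $\Sigma\sqcup R$. Then there is a matching from $N\cup_\Sigma W$ to $N'\cup_\Sigma W$ over the identity of $R$.*

**Proof** Let $\iota_j,\iota'_j,\omega_j$ be the maps of $\pi_1(\Sigma_j)$ to the groups of $N,N',W$. By van Kampen's theorem, $\pi_1(N\cup W)$ is obtained from $\pi_1(N)*\pi_1(W)$ by adding generators $t_j$ and relations
$$t_1=1,\qquad \iota_j(x)=t_j\omega_j(x)t_j^{-1}.$$
There is a similar presentation for $N'\cup W$.

We have $f\iota_j=g_j\iota'_jg_j^{-1}$ for some $g_j\in\hat\pi(N')$. After conjugating $f$ we may assume that $g_1=1$. Define a homomorphism of completions by using $f$ on $\pi_1(N)$, the identity on $\pi_1(W)$, and $t_j\mapsto g_jt_j$. This respects the relations. Its inverse is given by $f^{-1}$, the identity, and $t_j\mapsto f^{-1}(g_j)^{-1}t_j$. Since it is the identity on $\pi_1(W)$, it lies over the identity of $R$. $\square$

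Fix collars $\Sigma\times I$ in $N$ and $N'$ which miss the spheres of the prime decompositions.

**Lemma 5.3** *There is a link $J$ in the interior of $\Sigma\times I$, meeting every component, with the following property. For each prime summand $Z$ of $N$ or $N'$ with non-empty boundary, the exterior of $J\cap Z$ in $Z$ is irreducible and has incompressible boundary.*

**Proof** We use the fact that a boundary component of positive genus in an oriented 3–manifold carries a loop which is non-trivial in the manifold. Indeed the kernel of the map on first homology is isotropic for the intersection form.

For each component $S$ of $\Sigma$ choose finitely many generators $x_a$ of $\pi_1(S)$. Consider the elements $x_a$ and $x_ax_b$. By the matching and residual finiteness, the same ones are non-trivial in $\pi_1(N)$ as in $\pi_1(N')$. There is at least one such element. Represent these non-trivial elements by disjoint knots in $S\times I$, and let $J$ be the union over all $S$.

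A sphere in $Z-J$ bounds a ball in $Z$. This ball contains no component of $J$, since none is null-homotopic. So the exterior is irreducible. It is not a solid torus, since its boundary is disconnected, and hence the tori round $J$ are incompressible.

Suppose that $D\subset Z-J$ is a compressing disc for a component $S$ of $\partial Z$. Let $\pi_1(Z)$ act on the tree dual to the lifts of $D$ in the universal cover. Edge stabilisers are trivial. Each $x_a$ and $x_ax_b$ is trivial or is freely homotopic to a loop missing $D$, so it fixes a vertex. By Serre's lemma [19; I.6.5], the whole of $\pi_1(S)$ fixes a vertex.

If $\partial D$ does not separate $S$, then some loop in $S$ has intersection number one with $D$. Such a loop fixes no vertex, a contradiction.

If $\partial D$ separates $S$, then cutting along $D$ turns $S$ into two boundary components of positive genus. Each carries a loop which is non-trivial in the cut manifold, and hence in $Z$. Based on $\partial D$, these loops fix opposite ends of an edge. A non-trivial element fixes at most one vertex, so they have no common fixed vertex. This is again a contradiction. $\square$

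### Proof of the Boundary Theorem

The group $\hat\pi(N)$ is the free profinite product of $\hat\pi(N_0)$ and $\hat\pi(C)$. So an extension of $\varphi$ and an isomorphism $\hat\pi(C)\to\hat\pi(C')$ together give a matching over $\varphi$.

Conversely, suppose that we have a matching over $\varphi$. For $P,Q\in\{N,N'\}$, the closed manifold $PQ$ contains a bicollar of $\Sigma$ with a copy of $J$ in each half. Let $Y(P,Q)$ be the exterior of these two copies. The boundaries of the four manifolds $Y(P,Q)$ lie in the common bicollar, and so are identified preserving orientation.

Changing $P$ amounts to replacing the complement of the collar in $P$, while keeping the connected remainder $W$ of $Y(P,Q)$. The same is true for $Q$. By lemma 5.2 there are matchings between all four manifolds over the identity of the boundary.

With the obvious notation,
$$Y(P,Q)=Y(P_0,Q_0)\,\#\,C_P\,\#\,(-C_Q).\tag{3}$$
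To describe the first term, take the exteriors of lemma 5.3 for the summands of $P$ and of $Q$, and glue them along $\Sigma$. We are gluing irreducible manifolds along incompressible surfaces. So each component of the result is irreducible, with non-empty boundary consisting of incompressible tori.

Restoring the connected sums in $P_0$ and $Q_0$ either joins two components or adds a summand $S^1\times S^2$. Thus $Y(P_0,Q_0)$ is a connected sum of these components and copies of $S^1\times S^2$. In particular it has incompressible boundary and no closed irreducible summand.

By lemma 5.1, the four manifolds $Y(P_0,Q_0)$ are homeomorphic by maps which are the identity on the boundary. Fill in the tubes. We find that $N_0N_0$, $N_0N'_0$, $N'_0N_0$ and $N'_0N'_0$ are homeomorphic preserving orientation. By (Q8), $\varphi$ extends to a homeomorphism $N_0\to N'_0$.

Finally, by (3), the closed irreducible summands of $Y(N,N)$ are those of $C$, each taken twice if we ignore orientation. The same holds for $Y(N',N')$ and $C'$. By lemma 5.1 the summands of $C$ and $C'$ have the same completed groups, with the same multiplicities. Hence $\hat\pi(C)\cong\hat\pi(C')$. $\square$

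## 6 Some remarks

### Links in other manifolds

A framing identifies the boundary of a link exterior with a standard union of tori. So the Boundary Theorem has the following consequence.

**Corollary 6.1** *Let $L\subset Q$ and $L'\subset Q'$ be framed links with $n$ numbered components in closed oriented 3–manifolds. Suppose that neither exterior has a closed irreducible summand. If the link groups have the same finite quotients, marked with the conjugacy classes of the pairs $(m_i,l_i)$, then an orientation preserving homeomorphism $Q\to Q'$ takes $L$ to $L'$ as a framed link.* $\square$

The condition on summands cannot be dropped. There are non-homeomorphic closed torus bundles whose groups have isomorphic completions [13], and an unknot in a ball does not distinguish them. For the same reason the conclusion about $C$ and $C'$ in the Boundary Theorem cannot be improved to a homeomorphism.

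### The size of the quandles

No finite list of quandles suffices, even to recognise the unknot. Let $p,q$ be distinct primes greater than $|X|$. Every homomorphism from $\langle a,b\mid a^p=b^q\rangle$ to the permutation group of $X$ has cyclic image, since $a$ and $b$ both map to powers of the image of $a^p$. So every labelling of the $(p,q)$ torus knot in the quandle $X$ is constant, and its state sums are those of the unknot.

For two given non-isotopic links, the Finite Classification Theorem guarantees that a search through finite racks and cocycles will separate them. The proof uses compactness, and gives no explicit bound on the length of that search.
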